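\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\resf}{\mathbb F}
\newcommand{\HAC}{\mathbb{HA}}
\newcommand{\HPC}{\mathbb{HP}}
\newcommand{\HA}{\mathrm{HA}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\diff}{\mathrm d}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\Fil}{\mathcal F}
\DeclareMathOperator{\diss}{diss}
\DeclareMathOperator{\Hom}{Hom}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

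\begin{document}
\title{Analytic cyclic homology and rigid cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the analytic cyclic homology of a finitely generated commutative algebra over a field of positive characteristic is its rigid cohomology, made periodic. The algebra may be singular and of any dimension. We also compute the bivariant theory. The proof shows that analytic and periodic cyclic homology agree for a class of possibly noncommutative pro-dagger algebras of finite homological dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $V$ is a complete discrete valuation ring with uniformiser $\pi$, fraction field $F$ and residue field $\resf$. \emph{The characteristic of $F$ is $0$, and that of $\resf$ is $p>0$.}

Meyer and Mukherjee~\cite{MM} attach a chain complex $\HAC(A)$ to any $\resf$-algebra $A$. Its homology $\HA_*(A)$ is meant to be a noncommutative version of Berthelot's rigid cohomology. Their main theorem identifies $\HAC(A)$ with the \emph{analytic} cyclic complex of any suitable pro-dagger algebra $D$ that lifts $A$. By a theorem of Corti\~nas, Cuntz, Meyer and Tamme~\cite{CCMT}, rigid cohomology is the \emph{periodic} cyclic homology of such a lifting. The two theories are known to agree for smooth curves by the work of Corti\~nas, Meyer and Mukherjee~\cite{CMM}. Homotopy invariance, excision and the fundamental theorem in~\cite{MM} give further examples built from curves. The general case is left open in \cite{CMM,MM}, even for smooth surfaces, and we know of no later progress. When analytic and periodic cyclic homology agree is singled out as a key open question in~\cite{MM2}.

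We settle the comparison with rigid cohomology. For \emph{every} finitely generated commutative unital $\resf$-algebra $A$, there are natural isomorphisms
\[
  \HA_i(A)\cong\bigoplus_{j\in\mathbb Z}H^{i+2j}_\rig(A/F),\qquad i=0,1
\]
(Theorem~\ref{the:rigid}). In fact, $\HAC(A)$ is quasi-isomorphic to this finite-dimensional vector space. This determines the bivariant groups $\HA_*(A,B)$ in terms of $\HA_*(B)$ for all $\resf$-algebras $B$ (Theorem~\ref{the:UCT}).

Both results come from a strengthening of the main theorem of~\cite{MM}. If the lifting $D$ is \emph{asymptotically smooth}, then $\HAC(A)$ is already computed by the periodic cyclic complex of $D\otimes F$, and even by a finite stage of its Hodge tower (Theorem~\ref{the:HA_HP}). Asymptotic smoothness means finite homological dimension, witnessed by maps of norm close to $1$. Some such control of norms is necessary (Example~\ref{exa:sharp}), but we do not claim that our condition is the weakest possible one. Every finitely generated commutative algebra, however singular, has an asymptotically smooth lifting.

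The archimedean model for Theorem~\ref{the:HA_HP} is Khalkhali's theorem that entire and periodic cyclic cohomology agree for Banach algebras of finite cohomological dimension~\cite{Kh}. Like him, we contract the tail of the Hodge filtration with the help of a connection. The obvious contraction divides by $n$ in degree $2n$. This accumulates to $1/n!$, which grows exponentially in $F$, and so it only works for small tubes. We avoid this loss as follows. In high degree, the $2n$-forms modulo commutators are a direct summand of a tensor power $L^{\hot q}$, equivariantly for a cyclic group of order $q$ dividing $n$. The invariant tensors that fail to be norms come from tensor powers $a^{\otimes t}$. We lift these to actual powers $a^t$ in the tensor algebra, whose differentials are divisible by $t$. So the denominator $q$ is never passed on to higher degrees. The role of tensor powers in the Tate cohomology of cyclic groups is familiar from Kaledin's noncommutative Cartier isomorphism~\cite{Kal}. The calculus of differential forms is that of Cuntz and Quillen~\cite{CQ}.

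Section~\ref{sec:forms} rewrites the analytic cyclic complex using weighted norms. Section~\ref{sec:compare} deduces the comparison with periodic cyclic homology from an estimate for Banach algebras, whose proof is postponed to Section~\ref{sec:contract}. Section~\ref{sec:tubes} shows that tubes in affine space are asymptotically smooth. Section~\ref{sec:rigid} contains the results on rigid cohomology.

\section{Weighted differential forms}
\label{sec:forms}

We use the terminology of~\cite{MM}. In particular, a \emph{pro-ind complex} is a $\mathbb Z/2$-graded chain complex of countable projective systems of inductive systems of Banach $F$-vector spaces. For a pro-dagger algebra $D$, we write $\HAC(D)$ for the pro-ind complex called $\diss\HAC(D)$ in~\cite{MM}.

A \emph{lifting} of an $\resf$-algebra $A$ is a projective system of dagger algebras $D=(D_n)$ that is fine mod $\pi$, with compatible bounded surjective homomorphisms $D_n\to A$ whose kernels form an analytically nilpotent pro-algebra.

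\begin{theorem}[{\cite[Theorem~5.9]{MM}}]
\label{the:MM}
If $D$ is a lifting of $A$, then there is a canonical quasi-isomorphism $\HAC(A)\simeq\HAC(D)$.
\end{theorem}

This quasi-isomorphism is induced by set-theoretic sections $A\to D_n$. Any two sections are linearly homotopic. So it is natural for morphisms of liftings by \cite[Lemma~4.1 and Proposition~4.2]{MM}.

All norms are nonarchimedean, and norms on algebras are submultiplicative. Since $F$ is discretely valued, closed subspaces of Banach spaces are complemented and bounded surjections between Banach spaces split \cite[Section~10]{Sch}. A norm is \emph{discrete} if its nonzero values lie in a discrete subgroup of $\mathbb R_{>0}$. A Banach space with a discrete norm has an orthogonal basis, obtained by lifting a homogeneous basis of the associated graded space. Tensor products of orthogonal bases are orthogonal bases of the completed tensor product $\hot$. The homology of a complex of Banach spaces is always the algebraic one.

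\begin{lemma}
\label{lem:exact}
Let $K=(K_{n,i})$ be a projective system, indexed by $n$, of inductive systems of complexes of Banach spaces. Assume that for each $n$ there is $m\ge n$ such that the structure map $K_m\to K_n$ is represented by chain maps $K_{m,i}\to K_{n,j(i)}$ that vanish on homology. Then $K$ is exact.
\end{lemma}

\begin{proof}
By \cite[Lemma~6.9]{MM}, $K$ is exact if these chain maps can be chosen null-homotopic. So it suffices to show that a composite $f_2f_1$ of two chain maps that vanish on homology is null-homotopic. Let $Z_j$ be the space of cycles in the domain of $f_j$. The projection from $\{(z,y): z\in Z_j,\ f_jz=\partial y\}$ to $Z_j$ is surjective and hence splits. So there are bounded maps $g_j$ on $Z_j$ with $\partial g_j=f_j|_{Z_j}$. Extend $g_1$ to the whole complex. The chain map $f'=f_1-\partial g_1-g_1\partial$ kills $Z_1$. Thus $\partial f'=f'\partial=0$, and $f_2f'=\partial(g_2f')+(g_2f')\partial$.
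\end{proof}

For a Banach space $Y$, let $Y^+=Y\oplus F$, $\Omega^0Y=Y$ and $\Omega^kY=Y^+\hot Y^{\hot k}$ for $k\ge1$. For $0<\eta\le1$, let $X_\eta(Y)$ be the completion of $\bigoplus_k\Omega^kY$ in the norm
\[
  \norm[\Big]{\sum\omega_k}_\eta=\max_k\eta^k\norm{\omega_k}.
\]

Now let $E$ be a Banach algebra. We recall some formulas from~\cite{CQ}. The product of forms, the differential $\diff$ and the operators
\[
  b(\omega\,\diff a)=(-1)^k(\omega a-a\omega),\qquad
  \kappa(\omega\,\diff a)=(-1)^k\diff a\,\omega\qquad(\omega\in\Omega^kE)
\]
are contractive. We have $1-\kappa=b\diff+\diff b$, and $\kappa$ commutes with $b$ and $\diff$. Put $\sigma=\kappa^2$. The tensor algebra of $E$ is the algebra of even forms with the Fedosov product $x\odot y=xy-\diff x\,\diff y$. Its $X$-complex is the space of all forms with the boundary map
\begin{equation}
\label{eq:boundary}
  \partial=b-(1+\kappa)\diff\ \text{ on odd forms},\qquad
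  \partial=-\sum_{j=0}^{n-1}\sigma^jb+\sum_{j=0}^{2n}\kappa^j\diff\ \text{ on }\Omega^{2n}E.
\end{equation}
This makes $X_\eta(E)$ a complex of Banach spaces.

Let $\mathrm D$ be the universal derivation of the tensor algebra. For even forms $x$ and $y$, where $x$ may involve the adjoined unit, let $\{x,y\}$ be the odd form that corresponds to the class of $x\,\mathrm Dy$. It satisfies $\{1,y\}=\partial y$, $\{x,a\}=x\,\diff a$ for $a\in E$, and $\{x,y\odot y'\}=\{x\odot y,y'\}+\{y'\odot x,y\}$. Therefore,
\begin{equation}
\label{eq:power}
  \partial(y^{\odot t})=t\,\{y^{\odot(t-1)},y\}.
\end{equation}
Expand $y$ into Fedosov products of elements of $E$ and of forms $\diff a\,\diff a'=aa'-a\odot a'$. The rules above then show that $\{x,y\}$ has integer coefficients and lowers the total degree by at most $1$. Hence
\begin{equation}
\label{eq:estimates}
  \norm{x\odot y}_\eta\le\norm x_\eta\norm y_\eta,\qquad
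  \norm{\{x,y\}}_\eta\le\eta^{-1}\norm x_\eta\norm y_\eta.
\end{equation}
The same estimates hold for incomplete forms over a seminormed algebra.

The \emph{Hodge filtration} $\Fil^\nu X_\eta(E)$ consists of the forms $\sum_{k\ge\nu}\omega_k$ with $\omega_\nu$ in the closure of $b\Omega^{\nu+1}E$. It is a closed subcomplex. The quotient $X^{(\nu)}(E)$ does not depend on $\eta$.

Let $D=(D_n)$ be a pro-dagger algebra. Then $\diss(D\otimes F)$ is the pro-ind system of the Banach spaces $M\otimes F$ with their gauge norms, where $M$ runs through the complete bounded submodules of $D_n$. We write $X^{(\nu)}(D\otimes F)$ for $X^{(\nu)}$ of this pro-ind algebra. Letting $\nu$ vary gives a pro-ind complex $\HPC(D\otimes F)$. The homology of its homotopy limit is the periodic cyclic homology $\HP_*(D\otimes F)$; see \cite[Section~6]{CQ} for the passage from \eqref{eq:boundary} to $b+B$.

For a submodule $S$ of a $V$-algebra and $0<\varepsilon<1$, put
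\[
  S_\varepsilon=\sum_{i\ge1}\pi^{\floor{\varepsilon i}}S^i.
\]
The submodules $S_\varepsilon$ for bounded $S$ are cofinal in the linear growth bornology (see \cite[Lemma~3.1.10]{CCMT}). If the algebra has the fine bornology and is generated by a finitely generated submodule $S\ni1$, then this one $S$ suffices. For any submultiplicative seminorm,
\begin{equation}
\label{eq:Seps}
  \norm S\le t\quad\text{and}\quad1\le t\le\abs\pi^{-\varepsilon}\qquad\text{imply}\qquad\norm{S_\varepsilon}\le t^{1/\varepsilon}.
\end{equation}
Indeed, $\abs\pi^{\floor{\varepsilon i}}t^i\le t^{1/\varepsilon}(\abs\pi t^{1/\varepsilon})^{\floor{\varepsilon i}}$.

The next result is a variant of \cite[Proposition~4.4.12]{CMM}. We prove it in the form that we need.

\begin{proposition}
\label{pro:weights}
Let $D=(D_n)$ be a pro-dagger algebra. Then $\HAC(D)$ is isomorphic to the pro-ind system $\bigl(X_\eta(M\otimes F)\bigr)$ with the boundary map \eqref{eq:boundary}. Here $n$ and $\eta\nearrow1$ are the projective indices, and $M\subseteq D_n$ is the inductive index.
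\end{proposition}

\begin{proof}
We fix $n$ and omit it. Forms in this proof are incomplete. By \cite[Proposition~5.1]{MM}, the $l$th level of $\HAC(D)$ is the quasi-completion of $X(\mathcal U_{\mathrm{lg}}\otimes F)$ for the tube algebra $\mathcal U=\bigoplus_k\pi^{-\floor{k/l}}\Omega^{2k}D$. The underlying vector space is that of all forms over $D\otimes F$. Call a subset \emph{$l$-bounded} if it is bounded in $X(\mathcal U_{\mathrm{lg}}\otimes F)$. Let $\eta_l=\abs\pi^{1/(2l)}$, and let $\norm\cdot_{M,\eta}$ be the norm of $X_\eta(M\otimes F)$. It suffices to prove two claims:
\begin{enumerate}
\item[(a)] any $l$-bounded subset is bounded for $\norm\cdot_{M,\eta_l}$ for some $M$;
\item[(b)] if $\eta>\eta_l$, then the unit ball of $\norm\cdot_{M,\eta}$ is $l$-bounded.
\end{enumerate}

Any bounded subset of $\mathcal U$ lies in $S=\bigoplus_{k\le k_0}\pi^{-\floor{k/l}}\Omega^{2k}M$ for some $M$ and $k_0\ge1$. Let $\varepsilon=1/(2k_0+1)$. Give the subalgebra of $D\otimes F$ generated by $M$ the largest submultiplicative seminorm that is at most $\abs\pi^{-\varepsilon}$ on $M$. In the resulting seminorm $\norm\cdot_{\eta_l}$ on forms, $S$ is bounded by $\abs\pi^{-1}$. By \eqref{eq:estimates}, so is $\sum_i\pi^iS^{\odot(i+1)}$. Thus any $l$-bounded set of even forms is bounded for a seminorm of this type. By the second estimate in \eqref{eq:estimates}, the same holds for odd forms. Our seminorm dominates the gauge norm of $M_\varepsilon$, and $M_\varepsilon$ is bounded because $D$ is semidagger. This proves~(a).

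For (b), write $\eta=\abs\pi^{\alpha/2}$ with $0<\alpha<1/l$, and take $k_0=l$ in the definition of $S$. The even part of the unit ball is $\bigoplus_k\pi^{-\floor{\alpha k}}\Omega^{2k}M$. Let $i=\floor{k/l}+1$. Splitting off closed forms of degree $2l$ shows that $\pi^{-\floor{k/l}}\Omega^{2k}M\subseteq S^{\odot i}$. Since $\floor{k/l}-\floor{\alpha k}\ge(1-\alpha l)i-1$, the even part lies in $\pi^{-1}S_{1-\alpha l}$. The odd part is then $l$-bounded because $x\,\diff a=\{x,a\}$.
\end{proof}

\section{Comparison of analytic and periodic cyclic homology}
\label{sec:compare}

\begin{definition}
Let $e\ge1$ be an integer and $C\ge1$. A Banach algebra $E$ is \emph{$(e,C)$-smooth} if its norm is discrete and the multiplication map $\Omega^eE\hot E^+\to\Omega^eE$ has a bimodule section of norm at most $C$.
\end{definition}

Such a section is the same as a right connection on $\Omega^eE$. The following estimate is the heart of the article. It is proven in Section~\ref{sec:contract}.

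\begin{theorem}
\label{the:estimate}
Let $E$ be $(e,C)$-smooth, let $\nu>e$ be odd and let $Q$ be a power of $p$. If $\eta'\le1$ and
\begin{equation}
\label{eq:radii}
  0<\eta<\eta'\,\abs p^{1/Q}\,C^{-Q-1},
\end{equation}
then the inclusion $\Fil^\nu X_{\eta'}(E)\to\Fil^\nu X_\eta(E)$ vanishes on homology.
\end{theorem}

Consider pro-ind systems of Banach spaces whose structure maps are represented by contractions. We call a morphism $Y\to Y'$ \emph{almost contractive} if for each $n$ and $C>1$ there is $m$ such that its $n$th component is represented by maps $Y_{m,i}\to Y'_{n,j(i)}$ of norm at most $C$.

\begin{definition}
\label{def:smooth}
A pro-dagger algebra $D$ is \emph{asymptotically smooth of dimension at most $e$} if there is a pro-ind system of Banach algebras $(E_{n,i})$ with contractive structure maps such that
\begin{enumerate}
\item[(i)] there is an isomorphism of pro-ind algebras $(E_{n,i})\cong\diss(D\otimes F)$ that is almost contractive in both directions;
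\item[(ii)] for each $C>1$ and all sufficiently large $n$, the algebras $E_{n,i}$ are $(e,C)$-smooth for a cofinal set of $i$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{the:HA_HP}
Let $D$ be asymptotically smooth of dimension at most $e$ and let $\nu>e$ be odd. Then the canonical maps
\[
  \HAC(D)\to\HPC(D\otimes F)\to X^{(\nu)}(D\otimes F)
\]
are quasi-isomorphisms. If $D$ is also a lifting of an $\resf$-algebra $A$, then
\[
  \HAC(A)\simeq\HPC(D\otimes F)\qquad\text{and}\qquad\HA_*(A)\cong\HP_*(D\otimes F).
\]
\end{theorem}

\begin{proof}
A linear map $Y\to Y'$ of norm at most $C$ induces a bounded map $X_\eta(Y)\to X_{\eta/C}(Y')$. Therefore, almost contractive morphisms induce morphisms of the pro-ind systems $(X_\eta(Y_{n,i}))$ with $\eta\nearrow1$. So Proposition~\ref{pro:weights} and condition~(i) identify $\HAC(D)$ with $(X_\eta(E_{n,i}))$. This respects the boundary maps because the isomorphism in~(i) is multiplicative. The homology of the cone of $X_\eta(E_{n,i})\to X^{(\nu)}(E_{n,i})$ is naturally that of $\Fil^\nu X_\eta(E_{n,i})$, up to a shift.

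Let $n$ and $\eta<1$ be given. Choose first $\eta'\in(\eta,1)$, then $Q$, and then $C>1$ so that \eqref{eq:radii} holds. Choose $m\ge n$ so that $E_{m,i}$ is $(e,C)$-smooth for a cofinal set of $i$. By Theorem~\ref{the:estimate}, the structure map of the cones from level $(m,\eta')$ to level $(n,\eta)$ vanishes on homology. So the cone is exact by Lemma~\ref{lem:exact}. This works both for fixed $\nu$ and when $\nu$ is another projective index. The last assertion follows from Theorem~\ref{the:MM}.
\end{proof}

We verify smoothness through resolutions. Call a complex of normed spaces \emph{$C$-exact} if its boundary maps have norm at most $C$ and each cycle $v$ is the boundary of an element of norm at most $C\norm v$.

\begin{lemma}
\label{lem:resolution}
Let $E$ be a unital Banach algebra with a discrete norm and $\norm1\le1$. Let $0\to K_e\to\dots\to K_0\to E\to0$ be a $C$-exact complex of bimodules of the form $K_k=E\hot F^{a_k}\hot E$. Then $E$ is $(e,C^{2e+2})$-smooth.
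\end{lemma}

\begin{proof}
We have $E^+\cong E\times F$ isometrically. Adding $F$ to $K_0$ gives a $C$-exact resolution $K$ of $E^+$ by contractive direct summands of free $E^+$-bimodules. The bar resolution $\mathcal B_k=E^+\hot E^{\hot k}\hot E^+$ is $1$-exact. Its terms are free on spaces with orthogonal bases. Carry out the usual comparison of resolutions on these bases. This gives bimodule chain maps $\alpha\colon\mathcal B\to K$ and $\gamma\colon K\to\mathcal B$ and a bimodule homotopy $h$ with
\[
  1-\gamma\alpha=\partial h+h\partial,\qquad\norm{\alpha_k},\norm{\gamma_k}\le C^{k+1},\qquad\norm{h_k}\le C^{2k+2}.
\]
Since $\alpha_{e+1}=0$, we get $\partial h_e\partial=\partial$ on $\mathcal B_{e+1}$. So $1-\partial h_e$ kills $\partial\mathcal B_{e+1}$. This is the kernel of the multiplication map $\mathcal B_e=\Omega^eE\hot E^+\to\Omega^eE$. Thus $1-\partial h_e$ descends to the desired section.
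\end{proof}

Here is a noncommutative application.

\begin{corollary}
\label{cor:filtered}
Let $R$ be a torsionfree unital $V$-algebra generated by a finitely generated submodule $S\ni1$. Filter $R$ by the submodules $S^k$ for $k\ge0$, and assume that all $R/S^k$ are torsionfree. Assume that $R$ has a finite resolution by finitely generated free bimodules and that there is $c$ such that each cycle of filtration degree at most $k$ bounds a chain of filtration degree at most $k+c$. Then
\[
  \HA_*(R/\pi R)\cong\HP_*(R^\dagger\otimes F).
\]
\end{corollary}

\begin{proof}
Choose a basis of $R$ adapted to the filtration. For $\rho>1$ in $\abs\pi^{\mathbb Q}$, let $R_\rho$ be the completion of $R\otimes F$ in which this basis is orthogonal with $\norm u=\rho^{\deg u}$. The module $S_\varepsilon$ has the basis $\pi^{\floor{\varepsilon\deg u}}u$. So the completions $\widehat{S_\varepsilon}$ embed into $R^\dagger$, and they are cofinal among its bounded submodules. The map $R_\rho\to\widehat{S_\varepsilon}\otimes F$ is contractive if $\abs\pi^{-\varepsilon}\le\rho$. For fixed $\varepsilon$, the norm of the map in the opposite direction tends to $1$ as $\rho\to1$ by \eqref{eq:Seps}. This is condition~(i) in Definition~\ref{def:smooth}.

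Define a linear contraction of the resolution on adapted bases, by induction on the homological degree. Both this contraction and the boundary map raise the filtration degree by at most a constant $c'$. So the completed resolution of $R_\rho$ is $\rho^{c'}$-exact, and Lemma~\ref{lem:resolution} gives condition~(ii). Now apply Theorem~\ref{the:HA_HP} to the lifting $R^\dagger$ of $R/\pi R$.
\end{proof}

The corollary covers, for instance, Weyl algebras and enveloping algebras of Lie algebras that are free of finite rank over $V$. The associated graded complex of their Koszul resolution is the Koszul resolution of a polynomial ring.

\begin{example}
\label{exa:sharp}
It is not enough to have $(e,C)$-smoothness for some fixed $C$. Let $D=V[x]/(x^2-\pi x)$. Then $D\otimes F\cong F\times F$ is $(1,C)$-smooth for some $C$, and $\HP_0(D\otimes F)=F^2$. But $\HA_0(D)\cong\HA_0(\resf[x]/(x^2))\cong F$ by homotopy invariance. A quasi-free dagger algebra for which the two theories differ is given in~\cite{MM2}.
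\end{example}

\section{Contracting the Hodge filtration}
\label{sec:contract}

This section proves Theorem~\ref{the:estimate}. Let $E$ be $(e,C)$-smooth and write $\Omega^k=\Omega^kE$. For $k\ge e$, the multiplication map $\Omega^k\hot E^+\to\Omega^k$ has a bimodule section $s$ of norm at most $C$: apply the given section to the last $e$ differentials of a form. We write $s(\omega)=\sum\omega'\otimes\omega''$.

\begin{lemma}
\label{lem:Hochschild}
Let $k>e$ and $v\in\Omega^k$ with $bv=0$. Then $v=b\xi$ for some $\xi\in\Omega^{k+1}$ with $\norm\xi\le C\norm v$.
\end{lemma}

\begin{proof}
The extension of bimodules $\Omega^k\rightarrowtail\Omega^{k-1}\hot E^+\twoheadrightarrow\Omega^{k-1}$ splits. Its first map is $\omega\,\diff a\mapsto\omega a\otimes1-\omega\otimes a$. So this map stays injective after dividing by the closed spans of commutators with $E$. There it becomes $\pm b\colon\Omega^k/\overline{[E,\Omega^k]}\to\Omega^{k-1}$. Hence $v\in\overline{[E,\Omega^k]}$. The map $\omega\mapsto\sum\omega''\omega'$ kills commutators because $s$ is a bimodule map. So $\xi=(-1)^k\sum v'\,\diff v''$ satisfies $b\xi=\sum v'v''-\sum v''v'=v$.
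\end{proof}

Now let $n=qm$ with $2n>e$ and $2m\ge e$. We write $\equiv$ for congruence in $\Omega^{2n}$ modulo $b\Omega^{2n+1}$. By Lemma~\ref{lem:Hochschild}, this subspace is equal to $\ker b$ and to $\overline{[E,\Omega^{2n}]}$. It is invariant under $\sigma$. The identity $1-\kappa=b\diff+\diff b$ implies
\begin{equation}
\label{eq:one_minus_sigma}
  (1-\sigma)z\equiv(1+\kappa)\diff bz=-\partial(bz)\qquad\text{for }z\in\Omega^{2n}.
\end{equation}

Let $L=\Omega^{2m}$ and let $\mu\colon L^{\hot q}\to\Omega^{2n}$ be the product of forms. Let $\tau$ be the cyclic permutation of $L^{\hot q}$ that moves the last factor to the front. The definition of $\kappa$ gives
\begin{equation}
\label{eq:mu_equivariant}
  \mu\tau\equiv\sigma^m\mu.
\end{equation}

\begin{lemma}
\label{lem:iota}
There is a linear map $\iota\colon\Omega^{2n}\to L^{\hot q}$ of norm at most $C^q$ that kills $b\Omega^{2n+1}$ and satisfies $\mu\iota\equiv\mathrm{id}$ and $\iota\sigma^m=\tau\iota$.
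\end{lemma}

\begin{proof}
For $\omega_1,\dots,\omega_q\in L$, put
\[
  \iota(\omega_1\cdots\omega_q)=\sum\omega_q''\omega_1'\otimes\omega_1''\omega_2'\otimes\dots\otimes\omega_{q-1}''\omega_q'.
\]
Since $s$ is a bimodule map, this expression does not change when an element of $E$ is moved from the right of $\omega_i$ to the left of $\omega_{i+1}$, with indices taken mod $q$. Since $\Omega^{2n}=L\otimes_E\dots\otimes_EL$ up to completion, $\iota$ is well defined and kills commutators with $E$. Evaluating on $a_0\,\diff a_1\cdots\diff a_{2n}$ gives the norm bound. The element $\mu\iota(\omega_1\cdots\omega_q)$ differs from $\omega_1\cdots\omega_q$ by commutators with $\omega_q''$. Finally, the formula is cyclically symmetric, so \eqref{eq:mu_equivariant} gives $\iota\sigma^m=\tau\iota$.
\end{proof}

The next lemma removes the leading term of a cycle. The point is that the factor $\abs q^{-1}$ appears in the bound for $\theta$, but not in the bound for $\partial\theta$. Recall that $\norm\cdot_1$ is the unweighted norm.

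\begin{lemma}
\label{lem:step}
Let $k>e$, write $n=\lceil k/2\rceil=qm$ with $2m\ge e$, and let $\Gamma=\abs m^{-1}C^{q+1}$. Let $\omega=\omega_k+\omega_{k+2}+\cdots$ satisfy $\partial\omega=0$. Then there is a form $\theta$ of the opposite parity, with finitely many components, such that
\begin{enumerate}
\item[(i)] $\theta\in b\Omega^k\oplus\bigoplus_{i>k}\Omega^i$;
\item[(ii)] $\omega-\partial\theta$ has no components of degree at most $k$;
\item[(iii)] $\norm{\partial\theta}_1\le\Gamma\norm{\omega_k}$ and $\norm\theta_1\le\abs q^{-1}\Gamma\norm{\omega_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N'=\sum_{i<m}\sigma^i$ and $N''=\sum_{j<q}\sigma^{mj}$. Then $N=N'N''$ is the operator $\sum_{i<n}\sigma^i$ in \eqref{eq:boundary}. Fix an orthogonal basis of $L$. The induced orthogonal basis of $L^{\hot q}$ is permuted by $\tau$, and the vectors in one orbit have the same norm.

\emph{First let $k=2n$.} The component of $\partial\omega$ of degree $k-1$ is $-bN\omega_k$. So $N\omega_k\equiv0$. Let $w=N'\omega_k$. Then $\sum_{j<q}\tau^j\iota w=\iota N\omega_k=0$. Hence the coefficients of $\iota w$ add up to $0$ on each orbit. Their partial sums along the orbits define $u\in L^{\hot q}$ with $\iota w=(1-\tau)u$ and $\norm u\le C^q\norm{\omega_k}$. Applying $\mu$ gives
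\[
  w\equiv(1-\sigma^m)\mu u=(1-\sigma)N'\mu u.
\]
In addition, $m\omega_k-w=\sum_{i<m}(1-\sigma^i)\omega_k$. Therefore, $\omega_k\equiv(1-\sigma)z$ with
\[
  z=\frac1m\Bigl(N'\mu u+\sum_{i<m}\sum_{j<i}\sigma^j\omega_k\Bigr),\qquad\norm z\le\abs m^{-1}C^q\norm{\omega_k}.
\]
By \eqref{eq:one_minus_sigma} and Lemma~\ref{lem:Hochschild}, $\omega_k+\partial(bz)=b\xi$ for some $\xi$ with $\norm\xi\le\Gamma\norm{\omega_k}$. Put $\theta=\xi-bz$. Then $\partial\theta=\omega_k-(1+\kappa)\diff\xi$, and (i)--(iii) follow.

\emph{Now let $k=2n-1$.} The components of $\partial\omega=0$ of degrees $k-1$ and $k+1$ say that $b\omega_k=0$ and $b\omega_{k+2}=(1+\kappa)\diff\omega_k$. By the first equation, $\omega_k=bz$ with $\norm z\le C\norm{\omega_k}$. By the second one and \eqref{eq:one_minus_sigma}, $\sigma z\equiv z$. So $\iota z$ is $\tau$-invariant. Thus
\[
  \iota z=\sum_Oc_O\sum_{u\in O}u,
\]
where $O$ runs through the orbits of basis vectors. Choose $u_O\in O$. The numbers $\abs{c_O}\norm{u_O}$ tend to $0$ and are at most $C^{q+1}\norm{\omega_k}$. Let $t_O$ be the order of the stabiliser of $u_O$; it divides $q$. Then $u_O$ is the $t_O$th tensor power of a tensor product of $q/t_O$ basis vectors of $L$. Let $a_O\in\Omega^{2n/t_O}$ be the product of these $q/t_O$ forms. We have $\norm{a_O}^{t_O}\le\norm{u_O}$. The Fedosov power $a_O^{\odot t_O}$ has components of degrees between $2n$ and $2n+2q-2$, and its leading term is $\mu(u_O)$. Define
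\[
  \theta=-\frac1m\sum_O\frac{c_O}{t_O}\,a_O^{\odot t_O}.
\]
This converges and satisfies (i) and the bound for $\theta$ in (iii). By \eqref{eq:power},
\[
  \partial\theta=-\frac1m\sum_Oc_O\,\bigl\{a_O^{\odot(t_O-1)},a_O\bigr\}.
\]
So \eqref{eq:estimates} with $\eta=1$ gives the bound for $\partial\theta$.

It remains to check (ii). By \eqref{eq:mu_equivariant}, $N''\mu(u_O)\equiv t_O\sum_{u\in O}\mu(u)$. Hence the leading term $\theta_{2n}$ of $\theta$ satisfies
\[
  N\theta_{2n}\equiv-\tfrac1mN'\mu\iota z\equiv-\tfrac1mN'z\equiv-z.
\]
So the lowest component of $\partial\theta$ is $-bN\theta_{2n}=bz=\omega_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:estimate}}]
Let $\omega\in\Fil^\nu X_{\eta'}(E)$ be an even or odd cycle with $\norm\omega_{\eta'}\le1$. Below, $k$ and $i$ run through the integers $\ge\nu$ of the parity of $\omega$. For $n=\lceil k/2\rceil$, take $q=\gcd(n,Q)$ if $n\ge Qe$, and $q=1$ otherwise. Then $m=n/q$ satisfies $2m\ge e$. Let $\Gamma_k\ge1$ be the resulting constant in Lemma~\ref{lem:step}.

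Write $Q=p^j$. For $n\ge Qe$, the $p$-adic valuation of $m$ is $\max(v_p(n)-j,0)$, and
\[
  \sum_{n=1}^k\max(v_p(n)-j,0)=\sum_{a>j}\floor{k/p^a}\le k/Q.
\]
So there is a constant $c$ with
\begin{equation}
\label{eq:product}
  \prod_{i\le k}\Gamma_i\le c\,\bigl(C^{Q+1}\abs p^{-1/Q}\bigr)^k\qquad\text{for all }k.
\end{equation}

Define $\theta^{(k)}$ recursively by applying Lemma~\ref{lem:step} to the cycle $\omega-\sum_{i<k}\partial\theta^{(i)}$, which has no components below degree $k$. Let $\gamma_k$ be the norm of its component of degree $k$. Then
\[
  \gamma_k\le\max\Bigl(\eta'^{-k},\ \max_{i<k}\Gamma_i\gamma_i\Bigr).
\]
Induction gives $\gamma_k\le\eta'^{-k}\prod_{i<k}\Gamma_i$. Therefore,
\[
  \norm{\theta^{(k)}}_\eta\le\eta^{k-1}\abs Q^{-1}\Gamma_k\gamma_k\le\eta^{-1}\abs Q^{-1}(\eta/\eta')^k\prod_{i\le k}\Gamma_i.
\]
This tends to $0$ by \eqref{eq:radii} and \eqref{eq:product}. Each $\theta^{(k)}$ belongs to $\Fil^\nu X_\eta(E)$ by Lemma~\ref{lem:step}(i); here we use that $k>\nu$ if $k$ is even. So $\theta=\sum_k\theta^{(k)}$ converges in $\Fil^\nu X_\eta(E)$, and $\partial\theta=\omega$.
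\end{proof}

\section{Liftings to tube algebras}
\label{sec:tubes}

Let $A$ be a finitely generated commutative unital $\resf$-algebra. Write $A=P/J$ with $P=V[x_1,\dots,x_e]$, $e\ge1$ and $J=(\pi,f_1,\dots,f_h)$. As in~\cite{CCMT}, we form the tube algebras with the fine bornology and their dagger completions:
\[
  U_l=\sum_{j\ge0}\pi^{-j}J^{lj}\subseteq P\otimes F,\qquad D_l=U_l^\dagger,\qquad D=(D_l)_l.
\]
In multi-index notation, $U_l$ is generated by the $V$-linear span $S\ni1$ of the $x_i$, the $f^\beta$ with $\abs\beta<l$ and the $\pi^{-1}f^\beta$ with $\abs\beta=l$.

\begin{theorem}
\label{the:tube}
After omitting finitely many levels, $D$ is a lifting of $A$. It is asymptotically smooth of dimension at most $e$.
\end{theorem}

The proof takes up the rest of this section.

\begin{lemma}
\label{lem:lifting}
After omitting finitely many levels, $D$ is a lifting of $A$.
\end{lemma}

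\begin{proof}
Let $I_l=J+\sum_{j\ge1}\pi^{-j}J^{lj}$. This is an ideal in $U_l$ with $U_l=P+I_l$. The Artin--Rees Lemma gives $c$ with $J^n\cap\pi P\subseteq\pi J^{n-c}$ for all $n\ge c$. We claim that $P\cap I_l=J$ if $l>c$. Let $a=\sum_{j=0}^k\pi^{-j}a_j\in P$ with $a_0\in J$ and $a_j\in J^{lj}$. If $k\ge1$, then $a_k\in J^{lk}\cap\pi P\subseteq\pi J^{l(k-1)+1}$. So the last summand may be absorbed into the previous one. By induction, $a\in J$.

Hence $U_l/I_l\cong A$ for $l>c$. We have $D_l/\pi D_l=U_l/\pi U_l$. This quotient has the fine bornology because each $S_\varepsilon$ is finitely generated modulo $\pi U_l$. So we get compatible surjections $\varrho_l\colon D_l\to A$. Their kernels $I_l+\pi D_l$ are closed ideals and hence dagger algebras. Since $I_{l+1}\subseteq JU_l$, the structure map sends $\ker\varrho_{l+1}$ into $JD_l$. And $(JD_l)^{l+1}\subseteq\pi JD_l\subseteq\pi\ker\varrho_l$. Thus $(\ker\varrho_l)_l$ is nilpotent mod $\pi$.
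\end{proof}

Let $r=(\rho,\lambda)$ with $\rho>1>\lambda$ in $\abs\pi^{\mathbb Q}$. Give $F[x,y_1,\dots,y_h]$ the Gauss norm with $\norm{x_i}=\rho$ and $\norm{y_j}=\lambda$. Let $\norm\cdot_r$ be the quotient seminorm on $P\otimes F$ for the map $y_j\mapsto f_j$. The completion $P_r$ is an affinoid algebra with a discrete norm. At level $l$, we let $r$ run through the pairs with $\lambda>\abs\pi^{1/l}$, directed by decreasing $\rho$ and $\lambda$. This defines a pro-ind system $(P_r)_{l,r}$ with contractive structure maps.

\begin{lemma}
\label{lem:presentation}
There is an isomorphism $(P_r)_{l,r}\cong\diss(D\otimes F)$ that is levelwise and almost contractive in both directions.
\end{lemma}

\begin{proof}
Fix $l$. We compare $\norm\cdot_r$ with the gauge seminorms of the $S_\varepsilon$. On the one hand, $\norm S_r\le\max(\rho,\lambda^l/\abs\pi)$, and this bound tends to $1$ along the inductive system. So \eqref{eq:Seps} shows for each $\varepsilon$ and $C>1$ that
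\begin{equation}
\label{eq:forward}
  \norm{S_\varepsilon}_r\le C\qquad\text{for all sufficiently late }r.
\end{equation}
On the other hand, given $r$, choose $\varepsilon$ with $\abs\pi^{-\varepsilon}\le\min(\rho,\lambda^{-1},\lambda^l/\abs\pi)$. Let $k=\floor{\abs\beta/l}$. Then $x^\alpha f^\beta\in\pi^kS^{\abs\alpha+k+1}$. So the gauge seminorm of $x^\alpha f^\beta$ for $S_\varepsilon$ is at most
\[
  \abs\pi^{k-\varepsilon(\abs\alpha+k+1)}\le\lambda^{-1}\rho^{\abs\alpha}\lambda^{lk}\le\lambda^{-l}\rho^{\abs\alpha}\lambda^{\abs\beta}.
\]
Hence
\begin{equation}
\label{eq:backward}
  P_r\to\widehat{S_\varepsilon}\otimes F\quad\text{has norm at most }\lambda^{-l}.
\end{equation}

Thus the inductive systems $(P_r)$ and $(\widehat{S_\varepsilon}\otimes F)$ are isomorphic. Since $P_r$ is Noetherian, the kernels of the maps $P_r\to P_{r'}$ stabilise. By \cite[Lemma~2.2 and Proposition~2.5]{MM}, both systems are therefore isomorphic to $\diss(D_l\otimes F)$. In particular, the map $\widehat{S_\varepsilon}\to\widehat{S_{\varepsilon'}}$ for small $\varepsilon'$ factors through the image of $\widehat{S_\varepsilon}$ in $D_l$. These images are cofinal among the bounded submodules of $D_l$, and \eqref{eq:forward} and \eqref{eq:backward} carry over to them.

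By \eqref{eq:forward}, one direction is almost contractive. If $r$ comes from a level $m\ge l$, then $\lambda^{-l}\le\abs\pi^{-l/m}$. This tends to $1$ for $m\to\infty$. So the other direction is almost contractive by \eqref{eq:backward}.
\end{proof}

Next we need a division algorithm that works uniformly for all radii near $1$.

\begin{lemma}
\label{lem:division}
Let $z$ be a finite tuple of variables and let $L\subseteq V[z]^a$ be a $V[z]$-submodule such that $V[z]^a/L$ is $V$-torsionfree. There is a finite set $G\subseteq L\setminus\pi V[z]^a$ with the following property. For any Gauss norm with radii sufficiently close to $1$, each $v\in L\otimes F$ is of the form $\sum_{g\in G}c_gg$ with $c_g\in F[z]$ and $\norm{c_g}\norm g\le\norm v$.
\end{lemma}

\begin{proof}
Add a variable $z_0$ of radius $1$ and replace $L$ by the graded module spanned by the homogeneous vectors that belong to $L$ after putting $z_0=1$. Homogenisation is isometric. So we may assume that $L$ is graded and $v$ is homogeneous. The graded module $\bar L=L/\pi L$ embeds into $\resf[z]^a$, and $\dim\bar L_k=\operatorname{rank}L_k$ for each degree $k$.

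There is a finite set of nonzero homogeneous elements of $\bar L$ that is a Gr\"obner basis for all monomial orders; see \cite[Theorem~1.2 and Corollary~1.3]{St}. (To reduce to ideals, view the basis vectors of $\resf[z]^a$ as further variables.) Lift it to a set $G$ of homogeneous elements of $L$.

Fix a monomial order $\prec$. For a nonzero homogeneous vector $w$, let $\operatorname{lm}(w)$ be the $\prec$-largest monomial whose term in $w$ has norm $\norm w$. Define $\operatorname{lm}$ over $\resf$ in the same way, using the trivial absolute value. Over $\resf$, this is the leading monomial for the monomial order that compares first degrees, then norms, and then uses $\prec$. If the radii are close to $1$, then no term of $g\in G$ with coefficient in $\pi V$ has norm $\norm g$. So $\operatorname{lm}(g)=\operatorname{lm}(\bar g)$. Hence $L_k$ contains $\dim\bar L_k$ monomial multiples $w_i$ of elements of $G$ with distinct $\operatorname{lm}(w_i)$.

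The $w_i$ are orthogonal. Indeed, consider $\sum c_iw_i$. Among the indices with maximal $\norm{c_iw_i}$, take the one with the $\prec$-largest $\operatorname{lm}(w_i)$. The term of the sum at this monomial has norm $\norm{c_iw_i}$. So the $w_i$ form an orthogonal basis of $L_k\otimes F$. Expand $v$ in this basis.
\end{proof}

\begin{lemma}
\label{lem:Koszul}
Let $\Theta=\max(\rho,\lambda^{-1})$. There is $c$ such that the Koszul complex $P_r\hot\Lambda^\bullet F^e\hot P_r\to P_r$ on the elements $x_i\otimes1-1\otimes x_i$ is $\Theta^c$-exact whenever $\Theta$ is sufficiently close to $1$.
\end{lemma}

\begin{proof}
The boundary maps have norm at most $\rho$, and the augmentation has the contractive section $a\mapsto a\otimes1$. The Koszul complex $K_k=P\otimes\Lambda^kV^e\otimes P$ is a resolution of $P$ by $V$-torsionfree modules. Let $z$ consist of two copies of the variables $x,y$. Then $K_k$ is a quotient of $V[z]^{a_k}$ with $a_k=\binom ek$. The complex in the statement is the completion of $K\otimes F$ for the quotient seminorms of the Gauss norms.

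Let $L\subseteq V[z]^{a_k}$ be the preimage of the cycles in $K_k$. Lemma~\ref{lem:division} applies to it. For each $g\in G$, choose $u_g\in V[z]^{a_{k+1}}$ whose image in $K_{k+1}$ bounds the image of $g$. Since $u_g$ has coefficients in $V$ and $g$ has a unit coefficient, $\norm{u_g}\le\Theta^c\norm g$ for a constant $c\ge1$ that depends only on the degrees of these finitely many vectors.

Let $v\in K_k\otimes F$ be a cycle of seminorm at most $t$, where $t>0$. Since the norms are discrete, it lifts to an element $\sum c_gg\in L\otimes F$ with $\norm{c_g}\norm g\le t$. Then $v$ is the boundary of the image of $\sum c_gu_g$, which has seminorm at most $\Theta^ct$.

It remains to complete. Let $v$ be a cycle in the completion and let $v_n\in K_k\otimes F$ converge to it. Then $\partial v_n\to0$. By what we have shown, $\partial v_n=\partial w_n$ with $w_n\in K_k\otimes F$ and $w_n\to0$. So $v$ is the limit of the cycles $v_n-w_n$. Thus $v$ is the sum of a null sequence of cycles in $K_k\otimes F$ of seminorm at most $\norm v$. Lift this sum term by term.
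\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:tube}}]
The first claim is Lemma~\ref{lem:lifting}. Lemma~\ref{lem:presentation} gives condition~(i) in Definition~\ref{def:smooth}. At level $l$, we have $\Theta\le\abs\pi^{-1/l}$ for cofinally many $r$. If $l$ is large, then these $P_r$ are $(e,\abs\pi^{-c(2e+2)/l})$-smooth by Lemmas \ref{lem:resolution} and~\ref{lem:Koszul}. This gives condition~(ii).
\end{proof}

\section{Comparison with rigid cohomology}
\label{sec:rigid}

We keep the notation of Section~\ref{sec:tubes}. The derivation $\partial/\partial x_i$ is bounded on $P_r$ because it lifts to $\partial/\partial x_i+\sum_j(\partial f_j/\partial x_i)\,\partial/\partial y_j$. So the de Rham complex $\dR(P_r)=P_r\otimes\Lambda^\bullet F^e$ is a complex of Banach spaces. We grade it by parity and put $\dR(D)=(\dR(P_r))_{l,r}$.

The inductive limit of the $l$th level is the de Rham complex of $D_l\otimes F$, that is, of the smooth affinoid dagger space $\{\abs{x_i}\le1,\ \abs{f_j}\le\abs\pi^{1/l}\}$. These spaces exhaust the tube of $\operatorname{Spec}A$. We use the following result from \cite{CCMT} (see also~\cite{CCMT2}): \emph{the homotopy limit of the de Rham complexes of $D_l\otimes F$ computes $H^*_\rig(A/F)$, naturally for maps of presentations $P\to A$.}

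Define $c_0=1$, $c_{2n+1}=c_{2n}/(2n+1)$ and $c_{2n+2}=-c_{2n+1}/2$. Let
\[
  \chi(a_0\,\diff a_1\cdots\diff a_k)=c_k\,a_0\,\diff a_1\wedge\dots\wedge\diff a_k.
\]
Since $\chi b=0$ and $\chi\kappa=\chi$, formula \eqref{eq:boundary} shows that $\chi$ is a chain map $X^{(\nu)}(P_r)\to\dR(P_r)$ for $\nu>e$. The next lemma is the usual Hochschild--Kostant--Rosenberg argument.

\begin{lemma}
\label{lem:HKR}
If $r$ is as in Lemma~\textup{\ref{lem:Koszul}} and $\nu>e$, then $\chi\colon X^{(\nu)}(P_r)\to\dR(P_r)$ is an isomorphism on homology.
\end{lemma}

\begin{proof}
The Koszul complex is a linearly split resolution of $P_r$ by free Banach bimodules. So antisymmetrisation identifies $P_r\otimes\Lambda^kF^e$ with the Hochschild homology $HH_k$ of $P_r$. The map $\chi$ is a nonzero multiple of the inverse. In particular, $b\Omega^{k+1}$ is closed.

Filter the source by the Hodge filtration and the target by degree. The $k$th subquotient of the source is $W\oplus b\Omega^k$ with $W=\Omega^k/b\Omega^{k+1}$. It suffices to show that its homology is $HH_k=\ker(b\colon W\to b\Omega^k)$. This is clear for $k=0$. For odd $k$, the boundary maps are $b\colon W\to b\Omega^k$ and $0$, so it is clear as well. For $k=2n>0$, the boundary maps are $z\mapsto-b\sum_{i<n}\sigma^iz$ and $bz\mapsto-(1-\sigma)z$. On $W$, we have $\sigma^n=1$, and $\sigma$ fixes $HH_k$. On the $\sigma$-invariant summand, the boundary maps are $-nb$ and $0$. On the complementary summand, the first is $0$ and the second is bijective. So the homology is again $HH_k$.
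\end{proof}

\begin{theorem}
\label{the:rigid}
Let $A$ be a finitely generated commutative unital $\resf$-algebra. Then $\HAC(A)$ is quasi-isomorphic to $\dR(D)$. There are isomorphisms
\[
  \HA_i(A)\cong\bigoplus_{j\in\mathbb Z}H_\rig^{i+2j}(A/F),\qquad i=0,1,
\]
which are natural for unital homomorphisms.
\end{theorem}

\begin{proof}
Let $\nu>e$ be odd. Theorems \ref{the:HA_HP} and~\ref{the:tube} give $\HAC(A)\simeq X^{(\nu)}(D\otimes F)$. Lemmas \ref{lem:presentation}, \ref{lem:HKR} and~\ref{lem:exact} show that $\chi\colon X^{(\nu)}(D\otimes F)\to\dR(D)$ is a quasi-isomorphism. Now take the homology of the homotopy limits.

A homomorphism $A\to A'$ lifts to a homomorphism $P\to P'$ of presentations. This induces a morphism of liftings $D\to D'$. The quasi-isomorphism in Theorem~\ref{the:MM}, the map $\chi$ and the identification with rigid cohomology are compatible with it. This proves naturality. The case of the identity map shows that the isomorphism does not depend on the presentation.
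\end{proof}

The following corollary removes the restriction to relative dimension $1$ from \cite[Theorem~9.2.9]{CMM}.

\begin{corollary}
Let $R$ be a smooth commutative $V$-algebra. Then $\HA_*(R^\dagger)$ and $\HA_*(R/\pi R)$ are isomorphic to the de Rham cohomology of $R^\dagger\otimes F$, graded by parity.
\end{corollary}

\begin{proof}
Use Theorems \ref{the:MM} and~\ref{the:rigid} and the fact that rigid and Monsky--Washnitzer cohomology agree for smooth affine schemes \cite[Proposition~1.10]{Ber}.
\end{proof}

\begin{theorem}
\label{the:UCT}
Let $A$ be a finitely generated commutative unital $\resf$-algebra. Let $H$ be $H^*_\rig(A/F)$, graded by parity and viewed as a constant pro-ind complex with zero boundary map. Then $\HAC(A)\simeq H$. For any $\resf$-algebra $B$, there is an isomorphism of $\mathbb Z/2$-graded vector spaces
\[
  \HA_*(A,B)\cong\Hom_F\bigl(H^*_\rig(A/F),\HA_*(B)\bigr).
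\]
\end{theorem}

\begin{proof}
Let $H_l$ be the de Rham cohomology of $D_l\otimes F$. Gro\ss e-Kl\"onne has shown that the de Rham cohomology of a smooth affinoid dagger space and the rigid cohomology of a scheme of finite type are finite-dimensional \cite[Theorem~A and Corollary~B]{GK}. So the tower $(H_l)$ satisfies the Mittag-Leffler condition and has the finite-dimensional limit $H$. Hence $H\to(H_l)$ is an isomorphism of pro-vector spaces.

Let $Y$ be the formal homotopy limit of $\dR(D)$ as in \cite[Section~3]{MM}. It is quasi-isomorphic to $\dR(D)$, and its $l$th level is homotopy equivalent to that of $\dR(D)$. Cycles that represent a basis of $H$ define a chain map $H\to Y$. Its cone $K=(K_{l,i})$ has countable inductive index sets. By the previous paragraph, for each $l$ there is $m$ such that $\varinjlim K_m\to\varinjlim K_l$ vanishes on homology.

Fix $i$ and let $Z$ be the Banach space of cycles in $K_{m,i}$. Then $Z$ is the countable union of the images of the Banach spaces $\{(z,y)\in Z\times K_{l,j}: z\text{ maps to }\partial y\}$. By Baire's Theorem and the Open Mapping Theorem, one of these images is all of $Z$. So $K$ is exact by Lemma~\ref{lem:exact}. Thus $\HAC(A)\simeq H$.

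Finally, $H$ is a finite direct sum of shifted copies of $F\simeq\HAC(\resf)$. So the formula for $\HA_*(A,B)$ follows from the isomorphism $\HA_*(\resf,B)\cong\HA_*(B)$ in \cite[Theorem~3.10]{MM}.
\end{proof}

\end{document}
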